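\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\err}{\mathsf{err}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks
\begin{document}
\title{On the global well-posedness for the inviscid Boussinesq system\\ with horizontal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the three-dimensional Boussinesq system with no viscosity, and with diffusion of the density in the horizontal variables only, is globally well posed for large, regular, mildly decaying axisymmetric data without swirl. For such data this removes the viscosity from a theorem of Miao and Zheng, and the vertical diffusion from a theorem of Hmidi and Rousset. We first show that $\omega_\theta/r$ is equi-integrable. We then use the interaction of shear with horizontal diffusion to propagate a fractional vertical derivative of the density.
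\end{abstract}

\section{Introduction}
A fluid driven by buoyancy is commonly modelled by the Boussinesq system
\[
\partial_tu+u\cdot\nabla u-\kappa\Delta u+\nabla\Pi=\rho e_n,\qquad
\partial_t\rho+u\cdot\nabla\rho-\nu\Delta\rho=0,\qquad \dive u=0
\]
in $\RR^n$, $n=2,3$. The unknowns are the velocity $u$, the density $\rho$ and the pressure $\Pi$. In the plane, Chae \cite{Ch} and Hou and Li \cite{HL} proved global regularity when one of $\kappa,\nu$ is positive. Danchin and Paicu \cite{DP} showed that horizontal dissipation in either one of the two equations is already enough.

In three dimensions, large axisymmetric flows without swirl are global when $\rho=0$ \cite{UY}. The case $\kappa>0$ was treated by Abidi, Hmidi and Keraani \cite{AHK} and by Hmidi and Rousset \cite{HR1}. The case $\kappa=0$, $\nu>0$ was settled in \cite{HR2}, under a moment condition on $\rho_0$.

Now replace $\Delta$ by $\Delta_h=\partial_1^2+\partial_2^2$, keeping the same symmetry. For $\kappa=\nu=1$, Miao and Zheng \cite{MZ1} proved global well-posedness when $u_0\in H^1$ and $\omega_0/r,\partial_z\omega_0,\rho_0,\partial_z\rho_0\in L^2$, where $\omega=\curl u$. Dreyfuss and Houamed \cite{DH} removed the two conditions involving $\partial_z$. In \cite{MZ2}, Miao and Zheng kept the horizontal viscosity and dropped the diffusion, under a support condition on $\rho_0$.

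This paper treats the other half of the Danchin--Paicu problem, which to our knowledge was open in three dimensions:
\begin{equation}\label{B}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla\Pi=\rho e_z,\qquad (t,x)\in\RR_+\times\RR^3,\\
\partial_t\rho+u\cdot\nabla\rho-\Delta_h\rho=0,\\
\dive u=0,\qquad (u,\rho)|_{t=0}=(u_0,\rho_0).
\end{cases}
\end{equation}
In cylindrical coordinates we take $u=u^r(r,z)e_r+u^z(r,z)e_z$ and $\rho=\rho(r,z)$. Then $\omega=\omega_\theta e_\theta$ with $\omega_\theta=\partial_zu^r-\partial_ru^z$. With $D_t=\partial_t+u\cdot\nabla$ and $\Omega=\omega_\theta/r$,
\begin{equation}\label{vort}
D_t\omega_\theta=\frac{u^r}r\omega_\theta-\partial_r\rho,\qquad D_t\Omega=-\frac{\partial_r\rho}r.
\end{equation}

The difficulty is the singular source $\partial_r\rho/r$. In \cite{MZ1} it is cancelled by passing to $\Omega-\rho/2$, which needs the viscosity. In \cite{HR2} it is cancelled by passing to $\Omega+\frac{\partial_r}r\Delta^{-1}\rho$, which needs the vertical diffusion. For \eqref{B}, a corrector of this kind removes only the vertical frequencies below $r^{-2}$. The other frequencies call for vertical regularity of $\rho$, and we obtain it in three stages.

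First, a logarithmic estimate shows that $\Omega$ is the sum of a function small in $L^1$ and a function bounded in $L^{4/3}$. Hence $\int|u^r|\dd r$ is small over short radial segments.

This smallness does not by itself control the vertical compression $-\partial_zu^z=\dive_hu^h$. However, if $u^r$ is large at a point and small in the mean, then $u^z$ must depend on $r$ nearby, except at few heights. Together with the horizontal diffusion, this shear damps vertical oscillations of $\rho$. In the second stage we turn this into a Hardy inequality with potential $|u^r|^2$, valid for the vertical increments of the solution.

In the third stage, that inequality propagates a fractional vertical derivative of $\rho$ and closes an estimate for $\Omega$ in $L^{4/3}$. Energy methods then give the full regularity.

\begin{theorem}\label{main}
Let $k\ge3$ be an integer. Let $u_0\in H^k$ be divergence free and axisymmetric without swirl, and let $\rho_0\in H^{k-1}$ be axisymmetric. Assume that $\omega_0/r\in L^1$ and $z^2\rho_0\in L^2$. Then \eqref{B} has a unique global solution with
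\[
u\in C(\RR_+;H^k),\qquad \rho\in C(\RR_+;H^{k-1}),\qquad \nabla_h\rho\in L^2_{\rm loc}(\RR_+;H^{k-1}).
\]
\end{theorem}

\begin{remark}
There is no condition on the size or the support of the data. The last two hypotheses concern only decay at infinity, so all axisymmetric swirl-free Schwartz data give global smooth solutions. We do not know whether these two hypotheses can be dropped. Our data are also more regular than those allowed for the viscous system in \cite{MZ1,DH}.
\end{remark}

\begin{remark}
Our corrector is modelled on \cite{HR2}. Two-point functionals with logarithmic kernels, and the square function gain used in Section \ref{s:equi}, come from \cite{BBJ,BJ}. Step 6 of Proposition \ref{hardy} follows the pattern of kinetic Poincar\'e inequalities such as that of \cite{AAMN}.
\end{remark}

Section 2 contains estimates for the Biot--Savart law and two identities. The a priori estimates are proved in Section 3 and the theorem in Section 4. Two lemmas on vertical mollification are placed in the Appendix.

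\medskip\noindent\textbf{Notations:} We fix $q=\frac43$ and $\gamma=\frac7{20}$. The norm of $L^p(\RR^3)$ is $\|\cdot\|_p$, and $\jp y=(1+y^2)^{1/2}$. We put $\delta_\zeta f=f(r,z+\zeta)-f(r,z)$. The convolution $*$ and the maximal operator $\mathcal M$ act in $z$ only. We fix an even $\Phi\ge0$ in $C_c^\infty(-1,1)$ with integral one, and set $\Phi_h=h^{-1}\Phi(\cdot/h)$. The smooth cutoff $\chi(r)\in[0,1]$ equals $1$ for $r\le1$ and $0$ for $r\ge2$. Absolute constants are written $C_0$.

\section{Preliminaries}
\subsection{The Biot--Savart law}
\begin{lemma}\label{BS}
Let $\Theta$ be axisymmetric, and let $v$ be the velocity field with vorticity $r\Theta e_\theta$.
\begin{enumerate}[(i)]
\item We have $v(r,z)=\int G(r,z,\bar r,\bar z)\Theta(\bar x)\dd\bar x$, where, with $D=|(r,z)-(\bar r,\bar z)|$,
\[
|G|\le C/D,\qquad |G^r|\le C|z-\bar z|/D^2,\qquad |\partial_zG^r|\le C/D^2.
\]
In particular $\sup_z\int_0^\infty|v^r|\dd r\le C\|\Theta\|_1$, and $\|v/r\|_{L^p(r<2)}\le C_p\|\Theta\|_1$ for $1<p<\frac32$.
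\item For $1<p<\infty$, $\|\nabla(v^r/r)\|_p+\|\partial_rv^z/r\|_p\le C_p\|\Theta\|_p$. For $1<p<2$, also $\|r^{-1}\nabla v\|_p\le C_p\|\Theta\|_p$.
\item For all $\zeta\ne0$,
\[
\sup_z\int_0^\infty|v^r|^2r^{-1/2}\dd r+|\zeta|^{-1}\|r^{-3/4}\delta_\zeta v^r\|_2^2+\|r^{-5/4}v^r\|_2^2\le C\|\Theta\|_q^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By density we may take $\Theta$ smooth and compactly supported.

(i) Let $\xi^2=D^2/(r\bar r)$. By \cite[Section 2]{FS}, up to a constant factor,
\[
G^r=-\frac{z-\bar z}{r^{3/2}\bar r^{1/2}}\mathsf F',\qquad
G^z=\frac{r-\bar r}{r^{3/2}\bar r^{1/2}}\mathsf F'+\frac{\bar r^{1/2}}{4r^{3/2}}(\mathsf F-2\xi^2\mathsf F'),
\]
where $\mathsf F$ and its derivatives are evaluated at $\xi^2$ and satisfy
\[
|\mathsf F|+\xi^2|\mathsf F'|\le C\min(\xi^{-1},\xi^{-3}),\qquad |\mathsf F'|+\xi^2|\mathsf F''|\le C\min(\xi^{-2},\xi^{-3}).
\]
Use the first entry of each minimum if $\bar r\le2r$. Otherwise $\bar r\le2D$, and we use the second. This gives the kernel bounds. The two consequences follow from Minkowski's inequality, since $\int_0^2|r-\bar r|^{1-p}r^{1-p}\dd r\le C_p$.

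(ii) The identity of Miao and Zheng \cite[Section 2]{MZ1} reads $v^r/r=(1-2\frac{\partial_r}r\Delta^{-1})\partial_z\Delta^{-1}\Theta$. For axisymmetric $H$ we have $\frac{\partial_rH}r=\int_0^1(\Delta_hH)(\theta r,z)\theta\dd\theta$, and $\int_0^1\theta^{1-2/p}\dd\theta<\infty$. The Calder\'on--Zygmund theorem therefore bounds $\nabla(v^r/r)$, and then $\partial_rv^z/r=\partial_z(v^r/r)-\Theta$. For $p<2$, Hardy's inequality in $\RR^2$ bounds $v^r/r^2$, which gives the remaining entries of $r^{-1}\nabla v$.

(iii) Let $V=r^{-1/4}v^r$, and use the measure $\dd r\dd z$. By (ii), $\nabla V$ and $V/r$ are bounded in $L^{4/3}$ by $C\|\Theta\|_q$. By Sobolev's inequality, so is $V$ in $L^4$. Apply H\"older's inequality to $V\partial_zV$, $(\delta_\zeta V)^2$ and $V^2/r$.
\end{proof}

\subsection{Two algebraic identities}
Here $(u,\rho)$ is an axisymmetric swirl-free solution with the regularity of Theorem \ref{main}, on some time interval. For $\alpha\in\{1,2\}$ put
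\[
\mathcal A_\alpha\rho=\frac{\chi(r)}{r^2}\int_0^r(\Phi_{r^\alpha}*\rho)(\bar r,z)\,\bar r\dd\bar r,\qquad
R_\alpha=\frac{\chi(r)}r\big(\partial_r\rho-\Phi_{r^\alpha}*\partial_r\rho\big),
\]
and $\mathcal C_\alpha[v]=v\cdot\nabla\mathcal A_\alpha\rho-\mathcal A_\alpha\dive(v\rho)$. Since $\mathcal A_\alpha\Delta_h\rho=\frac\chi r\Phi_{r^\alpha}*\partial_r\rho$, we have, off the axis,
\begin{equation}\label{corr}
D_t(\Omega+\mathcal A_\alpha\rho)=\mathcal C_\alpha[u]-R_\alpha-(1-\chi)\frac{\partial_r\rho}r .
\end{equation}

\begin{lemma}\label{comm}
Let $v,\Theta$ be as in Lemma \ref{BS}. Then $\|\mathcal C_\alpha[v]\|_p\le C_p\|\rho\|_\infty\|\Theta\|_p$ for $1<p<2$. For $2\le p<\infty$ the same holds with $\|\Theta\|_p+\|v\|_2$ in place of $\|\Theta\|_p$. For $1<p<\frac32$, $\|\mathcal C_1[v]\|_p\le C_p\|\rho\|_\infty\|\Theta\|_1$.
\end{lemma}
\begin{proof}
Normalize $\|\rho\|_\infty=1$ and put $h=r^\alpha$. Then $|\partial_r\mathcal A_\alpha\rho|\le C/r$, and
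\[
\mathcal C_\alpha[v]=v^r\partial_r\mathcal A_\alpha\rho-\frac\chi r\Phi_h*(v^r\rho)
+\frac\chi{r^2}\int_0^r\!\!\int\Phi_h'(z-\bar z)\big(v^z(r,z)-v^z(\bar r,\bar z)\big)\rho(\bar r,\bar z)\,\bar r\dd\bar z\dd\bar r .
\]
Inserting $v^z(r,\bar z)$ in the difference, we get for $r<2$
\[
|\mathcal C_\alpha[v]|\le C\mathcal M\Big(\frac{|v^r|}r+|\partial_zv^z|+\int_0^1\Big|\frac{\partial_rv^z}r\Big|(\theta r,\cdot)\,\theta^3\dd\theta\Big).
\]
Now use $\partial_zv^z=-2v^r/r-r\partial_r(v^r/r)$ and Lemma \ref{BS}(ii). For $p\ge2$, we also use
\begin{equation}\label{poin}
\|v^r/r\|_{L^p(r<2)}\le C_p(\|\Theta\|_p+\|v\|_2),
\end{equation}
which follows from Poincar\'e's inequality on the cylinders $\{r<2,\ j<z<j+1\}$, with the mean taken over $r>1$. For the last assertion, bound the two values of $v^z$ separately. This gives $|\mathcal C_1[v]|\le C\mathcal M\big(|v/r|+\int_0^1|v/r|(\theta r,\cdot)\theta^2\dd\theta\big)$, and Lemma \ref{BS}(i) applies.
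\end{proof}

From now on $f=\delta_\zeta\rho$, a subscript $+$ means evaluation at $(r,z+\zeta)$, and
\[
\bar u_\zeta=\int_0^1u^r(r,z+\theta\zeta)\dd\theta .
\]
The symbol $\iint$ denotes integration in $\dd x\dd\zeta$.

\begin{lemma}\label{two}
Let $K(\zeta)$ be smooth with $K,\zeta K'\in L^1$. Let $w(t,r)$ be Lipschitz and rapidly decaying in $r$. Let $\beta=\beta(f)$ be $C^2$ with $\beta(0)=\beta'(0)=0$. Then
\begin{align*}
\frac{\rm d}{{\rm d}t}\iint Kw\beta+\iint Kw\beta''|\partial_rf|^2
={}&\iint K(\partial_tw+\Delta_hw+u_+^r\partial_rw)\beta\\
&+\iint(\zeta K'\bar u_\zeta+Ku^r)\,\partial_r(w\beta)-\iint Kw\beta'\,\delta_\zeta u^r\,\partial_r\rho .
\end{align*}
\end{lemma}
\begin{proof}
The increment solves
\[
\partial_tf+u_+^r\partial_rf+u^z\partial_zf+\delta_\zeta u^z\,\partial_\zeta f-\Delta_hf=-\delta_\zeta u^r\,\partial_r\rho .
\]
In the variables $(x,\zeta)$ the transport field has divergence $-\dive_h(u^re_r)$. Moreover $\delta_\zeta u^z=-\zeta\dive_h(\bar u_\zeta e_r)$. Multiply by $Kw\beta'(f)$ and integrate by parts.
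\end{proof}

\section{A priori estimates}
In this section the data are as in Theorem \ref{main}, and $(u,\rho)$ is a solution with the stated regularity on $[0,T^*)$, where $T^*<\infty$. We fix $T<T^*$. Constants $C$ may depend on the data and on $T^*$, but never on $T$.

\subsection{Energy and moment estimates}
\begin{proposition}\label{energy}
For $t<T^*$,
\[
\|u(t)\|_2+\|\rho(t)\|_\infty+\|\jp z^2\rho(t)\|_2+\int_0^t\|\jp z^2\nabla_h\rho\|_2^2\le C .
\]
\end{proposition}
\begin{proof}
The unweighted bounds are the energy identities and the maximum principle. Let $A=(-\Delta)^{-1}\omega=A_\theta e_\theta$. Then $u=\curl A$, $u^z=\dive_h(A_\theta e_r)$ and $\|A\|_6\le C\|u\|_2$. Hence
\[
\frac12\frac{\rm d}{{\rm d}t}\int z^4\rho^2+\int z^4|\nabla_h\rho|^2=-4\int z^3A_\theta\,\rho\,\partial_r\rho\le\frac12\int z^4|\nabla_h\rho|^2+C\|z\rho\|_3^2 .
\]
Since $\|z\rho\|_3^3\le C\int\jp z^4\rho^2$, Gronwall's lemma applies. The computation is justified by first using the weight $z^4/(1+\varepsilon z^4)$.
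\end{proof}

By H\"older's inequality, $\|\mathcal A_\alpha\rho\|_p\le C_p\|\rho\|_{L^p(r<2)}\le C_p$ for $p>1$, and
\begin{equation}\label{ext}
\int_0^T\|\partial_r\rho/r\|_{L^p(r>1)}\dd t\le C_p\qquad(1<p\le2).
\end{equation}
Also $\|\partial_r\rho/r\|_{L^1(r<2)}^2\le C\|\jp z^2\nabla_h\rho\|_2\|\nabla_h^2\rho\|_2$. Therefore $R_1\in L^1((0,T)\times\RR^3)$ and $\Omega\in L^\infty(0,T;L^p)$ for $1<p\le6$, so far with no uniformity in $T$. From \eqref{corr}, Lemma \ref{comm} and Gronwall's lemma,
\begin{equation}\label{Om}
\sup_{t\le T}\|\Omega\|_p\le C_p+C_p\int_0^T\big(\|R_2\|_p+\|\partial_r\rho/r\|_{L^p(r>1)}\big)\dd t\qquad(1<p\le6).
\end{equation}
Our main task is to bound
\[
N=1+\sup_{t\le T}\|\Omega(t)\|_q .
\]

\subsection{Equi-integrability of $\omega_\theta/r$}\label{s:equi}
\begin{proposition}\label{equi}
\begin{enumerate}[(i)]
\item For $1<p\le q$ and $t\le T$, $\|\Omega(t)\|_p\le C_pN^{4-4/p}$.
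\item For each $c\in(0,1)$ there is $r_1\in(0,1)$ such that, with $\sigma=\frac23\log\big(1+(r_1/r)^{3/2}\big)$,
\[
\int_{re^{-\sigma}}^{re^\sigma}|u^r(t,\bar r,z)|\dd\bar r\le c\qquad\text{for all } t<T^*,\ r>0,\ z\in\RR .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: a splitting.} Let $M=100+\int_0^T\|R_1\|_1\dd t$. Define $\Omega^\sharp$ by $D_t\Omega^\sharp=-R_1$, $\Omega^\sharp(0)=0$, and let $\Omega^\flat=\Omega-\Omega^\sharp$. Split $u$ accordingly in \eqref{corr} with $\alpha=1$. Lemma \ref{comm}, \eqref{ext} and Gronwall's lemma give, on $[0,T]$,
\begin{equation}\label{split}
\|\Omega^\sharp\|_1\le M,\qquad \|\Omega^\flat\|_p\le C_pM\quad(1<p\le q).
\end{equation}
We shall prove $M\le C\sqrt M$.

\emph{Step 2: two bounds for $u^r$.} Let $L\ge M$ and $r_0=L^{-6}$. We claim that
\begin{align}
\|\bar u_h\|_{L^2(r<r_0)}&\le CM(Lr_0)^{1/2}\le CL^{-3/2}&&(e^{-3L}\le|h|\le1),\label{al}\\
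\big\|h^{-1}\mathbf 1_{[-2h,2h]}*|u^r-\bar u_{h'}|\big\|_{L^2(r<2L)}&\le CML\,(h'/h)^{1/2}&&(0<h'\le h\le1).\label{be}
\end{align}
For the part generated by $\Omega^\flat$, both follow from Lemma \ref{BS}(iii). For the other part it suffices, by Minkowski's inequality, to consider the kernel $G^r$. Put $y=|r-\bar r|$.

By Young's inequality, the vertical mean of $G^r$ over a length $|h|$ has squared $L^2_z$ norm at most $C\min(y^{-1},|hy|^{-1/2})$. Its integral over $0<r<1$ is at most $CL$, which gives \eqref{al}. Next, $\|\delta_\zeta G^r\|_{L^1_z}\le C\log(1+h'/y)$ for $|\zeta|\le h'$. The right side has norm $C\sqrt{h'}$ in $L^2(\dd y)$, so Young's inequality gives \eqref{be}.

\emph{Step 3: a logarithmic estimate.} Fix $\varphi\ge0$ in $C_c^\infty(1,2)$ with integral one, and a small absolute constant $\varepsilon$. Set
\[
K(\zeta)=\frac1{L|\zeta|}\,\varphi\Big(\frac{\log(1/|\zeta|)}L\Big),\qquad
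w(r)=\chi(r/L)+\frac\varepsilon{\log L}\min\Big(L,\log^+\frac{r_0}r\Big).
\]
Then $\int(K+|\zeta K'|)\le C$ and $\int|(\zeta K)'|\le C/L$. Also $w\le L$, and $w\le1$ for $r>r_0$.

Apply Lemma \ref{two} with $\beta=f^2/2$. Exchanging $z$ and $z+\zeta$ preserves $K$ and $\bar u_\zeta$ and changes the sign of $f$. Using this symmetry, the right side becomes $\iint K\beta\Delta_hw+I_1+I_2+I_3$, where
\begin{gather*}
I_1=\iint(\zeta K)'w\,\bar u_\zeta f\partial_rf,\qquad I_2=2\iint Kwf\,(u^r-\bar u_\zeta)\,\partial_r\rho_+,\\
I_3=\iint\beta\,(\zeta K'\bar u_\zeta+2Ku^r)\,\partial_rw .
\end{gather*}
By \eqref{al}, $\|w\bar u_\zeta\|_2\le C$ on the support of $K$. Thus $|I_1|\le CL^{-1}\|\nabla_h\rho\|_2$.

For $I_2$, divide the support of $K$ into $O(L)$ dyadic ranges $h\le|\zeta|<2h$, on which $K\le C/(Lh)$. On each range put $h'=hL^{-7}$ and write
\[
u^r-\bar u_\zeta=(u^r-\bar u_{h'})+(\bar u_{h'}-\bar u_\zeta).
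\]
By \eqref{be}, the first difference contributes at most $CL^{-1/2}\|\nabla_h\rho\|_2$ in total. By \eqref{al}, so does the second on $r<r_0$. The second difference is obtained from $u^r$ by a vertical Fourier multiplier bounded by $C\min(|\zeta\xi|,1,L^7/|\zeta\xi|)$. Hence
\[
\int K\|\bar u_{h'}-\bar u_\zeta\|_2^2\dd\zeta\le C\frac{\log L}L\|u\|_2^2 ,
\]
and altogether $|I_2|\le C(\log L/L)^{1/2}\|\nabla_h\rho\|_2$.

Since $\|\rho\|_{L^4(r<r_0)}^4\le C\|\rho\|_{L^1(r<r_0)}\le Cr_0$, Lemma \ref{BS} gives
\[
|I_3|\le CL^{-1}+C\|u^r/r\|_{L^q(r<2)}\|\rho\|_{L^4(r<r_0)}\le CL^{-1}+CMr_0^{1/4}\le CL^{-1/2}.
\]

Finally, $\Delta_hw\le CL^{-2}+\varepsilon(r_0\log L)^{-1}\delta_{\{r=r_0\}}$ as measures, and
\[
f(r_0,z)^2\le C_0\log L\int_0^1|\partial_rf|^2r\dd r+C_0\int_0^1f^2r\dd r .
\]
For small $\varepsilon$ the gradient term is absorbed by the dissipation. At $t=0$ we have $\iint Kw\beta\le CLe^{-2L}$. Gronwall's lemma yields
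\[
\int_0^T\iint Kw|\partial_rf|^2\le C(\log L/L)^{1/2}.
\]
For $r\le e^{-2L}$ we have $w\ge\varepsilon L/\log L$ and
\[
|1-\widehat\Phi(r\xi)|^2\le C\min(1,r^2\xi^2)\le C\int K(\zeta)|e^{i\zeta\xi}-1|^2\dd\zeta .
\]
By Plancherel's theorem,
\begin{equation}\label{log}
\int_0^T\|rR_1\|_{L^2(r\le e^{-2L})}^2\dd t\le CL^{-3/2}\log^2L .
\end{equation}

\emph{Step 4: conclusion.} Proposition \ref{energy} gives $\int_0^T\|\jp z^2rR_1\|_2^2\le C$. Use this bound for $|z|>Z=L^{3/8}$, and \eqref{log} for $|z|\le Z$. By the Cauchy--Schwarz inequality,
\[
\int_0^T\|R_1\|_{L^1(e^{-4L}<r\le e^{-2L})}\le C(LZ)^{1/2}L^{-3/4}\log L+C(LZ^{-3})^{1/2}\le CL^{-1/16}\log L .
\]
This is summable over $L=2^iM$, $i\ge0$. In the same way, the region $r>e^{-2M}$ contributes at most $C\sqrt M$. So $M\le C\sqrt M$, that is,
\[
R_1\in L^1((0,T^*)\times\RR^3).
\]
Assertion (i) follows from \eqref{split} by interpolating $\Omega^\sharp$ between $L^1$ and $L^q$.

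For (ii), let $c'>0$. Choose $r_*$ so that the integral of $|R_1|$ over $(0,T^*)\times\{r<r_*\}$ is at most $c'$. The rest of $R_1$ lies in $L^1(0,T^*;L^q)$. Hence $\Omega=\Omega'+\Omega''$ on $[0,T^*)$, with $\|\Omega'\|_1\le c'$ and $\|\Omega''\|_q\le C(c')$. The definition of $\sigma$ gives
\begin{equation}\label{sig}
\int_{re^{-\sigma}}^{re^\sigma}\bar r^{1/2}\dd\bar r\le2r_1^{3/2}.
\end{equation}
By Lemma \ref{BS}(i) and (iii), the integral in (ii) is at most $C_0c'+C(c')r_1^{3/4}$. Choose $c'$ small, and then $r_1$.
\end{proof}

\subsection{A Hardy inequality for vertical increments}
For $a\ge1$ let $w(t,r)=\exp\big(-(1+at)\sqrt{r^2+(1+aT^*)^4}\,\big)$. Then
\begin{equation}\label{w}
w\le e^{-r},\qquad|\partial_rw|\le r^{1/2}w,\qquad-\partial_tw\ge a\jp rw .
\end{equation}
From here on $K(\zeta)=|\zeta|^{-1-\gamma}$ and $g=|f|^{q/2}$. With integrals over $(0,T)\times\RR^3$, put
\[
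X(\zeta)=\int w|u^r|^2g^2,\qquad\mathcal D(\zeta)=\int w|\partial_rg|^2,\qquad\mathcal Y(\zeta)=\int w\jp rg^2 .
\]
H\"older's inequality gives
\begin{equation}\label{fin}
\int w\jp rg^2\dd x\le C\|f\|_2^{2/3}\|\jp z^2f\|_2^{2/3}\le C|\zeta|^{2/3}\|\partial_z\rho\|_2^{2/3}\qquad(|\zeta|\le1).
\end{equation}
The left side is also at most $C$ for all $\zeta$. As $u$ is bounded on $[0,T]$, the integral $\int K(X+\mathcal Y)$ is finite.

\begin{proposition}\label{hardy}
For every $\varepsilon_0>0$ there is $C_1$, independent of $a$ and $T$, such that
\[
\int KX\dd\zeta\le\varepsilon_0\int K\mathcal D\dd\zeta+C_1\int K\mathcal Y\dd\zeta+C(a,\varepsilon_0)N .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: reduction.} We use the variable $s=\log r$ and the stream function $\psi=rA_\theta$. Put $b=ru^r=-\psi_z$, and note that $\psi_s=r^2u^z$. The equation for $f$ becomes
\begin{equation}\label{feq}
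e^{2s}\partial_tf+\partial_z\big(\psi_sf+\rho_+\delta_\zeta\psi_s\big)=\partial_s\big(f_s-\delta_\zeta(b\rho)\big).
\end{equation}
Let $c$ and $\sigma$ be as in Proposition \ref{equi}. As a function of $s$, $\sigma$ is $1$-Lipschitz, and
\begin{equation}\label{small}
\int_{s-\sigma(s)}^{s+\sigma(s)}|b|\le c .
\end{equation}
We have $\sigma\simeq1+\log(r_1/r)$ for $r\le r_1$, and $\sigma\simeq(r_1/r)^{3/2}$ for $r\ge r_1$. The one-dimensional Hardy inequality therefore gives
\[
\mathcal H:=\int w\,(g_s^2+\sigma^{-2}g^2)\dd t\dd s\dd z\le C_0\mathcal D+C(r_1)\mathcal Y .
\]

Let $\lambda$ be as in Lemma \ref{high}, $h=\lambda|\zeta|$ and $F=f-\Phi_h*f$. Let $\widetilde X$ be $X$ with $g^2$ replaced by $|F|^q$. By that lemma, $\int KX\le C_0\int K\widetilde X$. We shall prove that for every $\mu>0$,
\begin{equation}\label{goal}
\widetilde X\le\mu X+C_\mu c^2\mathcal H+C\min\big(1,N|\zeta|^{\frac38-\frac1{100}}\big),
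\end{equation}
where $C_\mu$ depends only on $\mu$, while $C$ may depend on $\mu,c,a$. Since $\frac38-\frac1{100}>\gamma$, the proposition follows by taking first $\mu$ and then $c$ small.

We always have $\widetilde X\le C$. So we may assume that $|\zeta|$ is below a threshold independent of $T$, and that $N|\zeta|^{3/8}\le1$. The sign of $\zeta$ plays no role, and we take $\zeta>0$. Set
\begin{equation}\label{par}
\eta=N\zeta^{3/8}\le1,\qquad\vartheta=\zeta^{1/32},\qquad\text{so that}\qquad N^2\zeta\le\vartheta^2\eta^{5/2}.
\end{equation}

Let $\Lambda$ be a power of two in $[\zeta^{-\varepsilon},2\zeta^{-\varepsilon})$. We write $P\lessapprox P'$ if $P\le C\Lambda^{C_*}P'$, where $C_*$ is an absolute constant independent of $\varepsilon$. This notation is used finitely many times, and we fix $\varepsilon\le\frac14$ with $C_*\varepsilon\le\frac1{100}$ in all of them. Thus a quantity $\lessapprox\vartheta$ is as small as we wish. A quantity $\lessapprox\eta$ is admissible in \eqref{goal}, and is denoted by $\err$. Note that $N^\varepsilon$, $\eta^{-\varepsilon}$ and $\log(1/\zeta)$ are all $\lessapprox1$.

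\emph{Step 2: bounds on the stream function.} Let $|\cdot|_p$ be the norm of $L^p(\dd s\dd z)$ on $\{r<\Lambda\}$, and fix $p=1/(1-\varepsilon)$. For $t\le T$ we claim that
\begin{gather}
|b|_2+|\psi|_2+|b_z|_p\lessapprox1,\qquad|b|_4+|b_s|_q\lessapprox N,\label{p1}\\
\sup_z\int_{r<\Lambda}(b^2+\psi_s^2)\dd s\lessapprox N^2,\qquad|\psi_t|_2\lessapprox N^2 .\label{p2}
\end{gather}
The first bound follows from $\|A_\theta/r\|_2\le\|\nabla A\|_2=\|u\|_2$, from $b_z=r^2\partial_z(u^r/r)$, and from Proposition \ref{equi}(i).

Next, use the measure $\dd r\dd z$ on $\{r<2\Lambda\}$. Lemma \ref{BS}(ii) gives $\|\nabla u\|_{L^{4/3}}\lessapprox N$. Sobolev's inequality on squares of side $2\Lambda$, with the energy bound on their outer halves, gives $\|u\|_{L^4}\lessapprox N$. Hence $\sup_z\int|u|^2\dd r\le2\|u\|_{L^4}\|\partial_zu\|_{L^{4/3}}\lessapprox N^2$. As $b_s=-r^2\partial_zu^z$, only the bound on $\psi_t$ remains.

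For that bound we use
\[
\partial_tA=(-\Delta)^{-1}\curl\big(\rho e_z-\dive(u\otimes u)\big).
\]
The density term is an azimuthal field with gradient bounded in $L^2$, so it is estimated like $A$. The operator acting on $u\otimes u$ consists of double Riesz transforms. The part of $u\otimes u$ in $r<2\Lambda$ is $\lessapprox N^2$ in $L^2$. The part in $r>2\Lambda$ contributes at most $C\|u\|_2^2$ in $L^2(r<\Lambda)$, because the kernel is $O(|x|^{-3})$.

\emph{Step 3: division into ranges of scales.} For $\ell>0$, let $P_\ell v(s)$ be the convex combination of the means of $v$ over $[s-\ell,s]$ and $[s,s+\ell]$ for which $P_\ell e^{2s}=e^{2s}$. Then $P_\ell1=1$, and the kernel of $P_\ell$ is at most $1/\ell$.

Let $\ell_j=\Lambda^{-j}$ for $j\ge1$, and let $n$ be the first index with $\ell_n\le\eta/N^2$. Since $\eta/N^2\ge\zeta^{3/4}$, we have $n\le1+1/\varepsilon$. Put $\ell_0=\infty$ and $P_\infty=0$.

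Let $\mathcal J=\{s:\zeta\le e^s\le\Lambda^{1/2}\}$. For $s\in\mathcal J$ we have $4\ell_1\le\sigma\lessapprox1$, and $[s-\sigma,s+\sigma]$ lies in $\{r<\Lambda\}$. Unless otherwise indicated, integrals are now over $(0,T)\times\mathcal J\times\RR$. Define
\[
X_j=\int w\,(P_{\ell_j}b)^2|F|^q\dd t\dd s\dd z .
\]
The region $s\notin\mathcal J$ contributes $\err$ to $\widetilde X$, by \eqref{w} and Lemma \ref{BS}(iii). Interpolation in \eqref{p1} gives $\int|b-P_{\ell_n}b|^2\lessapprox\ell_nN^2\le\eta$. Since $|F|\le C$, we obtain $\widetilde X\le C_0X_n+\err$. As $n$ is bounded and $X_0=0$, it suffices to show that for every $\mu>0$ and $1\le j\le n$,
\begin{equation}\label{step}
X_j\le C_0X_{j-1}+C_0\mu X+C_\mu c^2\mathcal H+\err .
\end{equation}

\emph{Step 4: freezing the potential.} Fix $j$, and write $\ell_*=\ell_j$ and $B=P_{\ell_*}b$. Then $\ell_*^{-1}\lessapprox N^2/\eta$. By \eqref{small} and \eqref{p2}, on $\mathcal J$,
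\begin{equation}\label{Bsup}
|B|\le c\,\ell_*^{-1},\qquad|B|\lessapprox N\ell_*^{-1/2}.
\end{equation}
Tile the $(t,z)$ plane by rectangles $Q$ with sides
\[
\tau=\frac{\zeta\ell_*}{\vartheta\eta}\le\vartheta\eta,\qquad h_0=\frac{\vartheta\eta\,\ell_*^{1/2}}N .
\]
We keep only those for which the concentric triple $3Q$ lies in $[0,T]\times\RR$. The discarded times contribute $C\tau=\err$. By \eqref{w}, \eqref{sig} and $\tau|\partial_t\log w|\lessapprox\vartheta$, the weight $w$ varies by at most an absolute factor on $3Q\times[s-\sigma,s+\sigma]$.

Let $B_Q(s)$ be the mean of $B$ over $Q$. We claim that
\begin{equation}\label{freeze}
\sum_Q\int_{3Q\times\mathcal J}|B-B_Q|^2=\err .
\end{equation}
Indeed, by \eqref{p1} and \eqref{Bsup}, for $|y|\le1$,
\[
\int|\delta_yB|^2\le(2\sup|B|)^{2-p}\int|\delta_yB|^p\lessapprox|y|\min(\ell_*^{-1},N\ell_*^{-1/2}).
\]
This is $\err$ for $|y|\le2h_0$, and also for $|y|\le h_1:=\eta\ell_*$. We may therefore replace $B$ by $\Phi_{h_1}*B$ when estimating shifts in time. By \eqref{p2}, the time derivative of $\Phi_{h_1}*B$ is $\lessapprox N^2/h_1$ in $L^2$. Since $(\tau N^2/h_1)^2\le\eta$ by \eqref{par}, the claim follows. Consequently
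\begin{equation}\label{Xj}
X_j\le2\sum_Q\int_{\mathcal J}B_Q(s)^2\Big(\int_Qw|F|^q\dd t\dd z\Big)\dd s+\err .
\end{equation}

\emph{Step 5: three kinds of harmless pairs.} For each pair $(Q,s)$, let $\ell$ be the first of the numbers $2^i\ell_*$, $i\ge0$, such that $\ell|B_Q(s)|\ge2c$ or $\ell=\ell_{j-1}$. Pairs with $B_Q(s)=0$ are ignored. By \eqref{Bsup},
\begin{equation}\label{ell}
\ell\,|B_Q(s)|\le4c .
\end{equation}

(a) Suppose $\ell>\sigma(s)/4$. Then $|B_Q|\le16c/\sigma$, and these pairs contribute at most $C_0c^2\mathcal H$ to \eqref{Xj}.

For all other pairs, $\ell_*\le\ell\lessapprox\ell_*$, so the number of possible values of $\ell$ is $\lessapprox1$. Put $I=[s-\ell,s+\ell]$ and $W_\ell=(P_{\ell_*}-P_\ell)\psi$. Let $\|\cdot\|_I$ denote the root mean square over $I$.

(b) Suppose $|W_\ell(t,s,z)|\le\eta$ for all $(t,z)\in Q$. We have $B=P_\ell b-\partial_zW_\ell$. Either $\ell=\ell_{j-1}$, or $|P_\ell b|\le c/\ell\le|B_Q|/2$. In both cases
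\[
|B_Q|\le2|B-B_Q|+2|\partial_zW_\ell|+|P_{\ell_{j-1}}b| .
\]
Let $\widetilde W$ be $W_\ell$ truncated at $\pm\eta$. Integrating by parts in $z$ and using \eqref{p1},
\[
\int\mathbf 1_{|W_\ell|\le\eta}|\partial_zW_\ell|^2=-\int\widetilde W\,\partial_z^2W_\ell\le C\sup_{t\le T}\eta^{1-2\varepsilon}|\psi|_2^{2\varepsilon}|b_z|_p=\err .
\]
So these pairs contribute at most $C_0X_{j-1}+\err$.

(c) Suppose the mean of $\|\psi_t\|_I^2$ over $3Q$ exceeds $(\vartheta\eta/\tau)^2$. By \eqref{p2} and Chebyshev's inequality, these pairs cover a set of $(t,s,z)$ of measure $\lessapprox(\tau N^2/(\vartheta\eta))^2$. By \eqref{Bsup} and \eqref{par}, their contribution is $\lessapprox(N^2\zeta/(\vartheta\eta)^2)^2\le\eta$.

\emph{Step 6: a Poincar\'e inequality for the remaining pairs.} Fix such a pair $(Q,s_0)$. Put $f_0(t,z)=f(t,s_0,z)$ and $E=|I|\,\|f_s\|_I$, so that $|f-f_0|\le E$ on $I$. We show that
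\begin{equation}\label{P}
\int_Q|F(t,s_0,z)|^q\le C_0\int_{3Q}\big(E+\theta|f_0|+\mathcal E\big)^q,\qquad
\theta\lessapprox\vartheta,\quad\mathcal E\lessapprox\eta+\eta^{-1}\!\int_I|\delta_\zeta\psi_s|\dd s .
\end{equation}

As (b) fails, there is $(t_0,z_0)\in Q$ with $|W_\ell(t_0,s_0,z_0)|>\eta$. Write
\[
\psi_0:=\psi(t_0,\cdot,z_0)=\text{const}+\tfrac U2e^{2s}+\tilde\psi,\qquad\tilde\psi\perp1,\ e^{2s}\ \text{ in }L^2(I),
\]
and let $S=\|\tilde\psi\|_I$. The operator $P_{\ell_*}-P_\ell$ annihilates $1$ and $e^{2s}$. Therefore $\eta\le4(\ell/\ell_*)S\lessapprox S$.

As (c) fails, there is a height in $3Q$ at which $\int\|\psi_t\|_I\dd t\le3\vartheta\eta$. Also $h_0\|\psi_z\|_I\lessapprox\vartheta\eta$ everywhere, by \eqref{p2}. Hence
\begin{equation}\label{steady}
\|\psi-\psi_0\|_I\lessapprox\vartheta S\qquad\text{on }3Q .
\end{equation}

Define $\phi\in H^1_0(I)$ by $\phi'=\tilde\psi/(S|I|)$. Then $|\phi|\le1$, $\|\phi'\|_I=|I|^{-1}$, and
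\[
\int_I\phi e^{2s}=0,\qquad\int_I\tilde\psi\phi'=S,\qquad m:=\int_I|\phi|e^{2s}>0,\qquad\int_I\tilde\psi|\phi|'=a_0S,\quad|a_0|\le1 .
\]
We have $m\lessapprox\ell_*$. Since $mU=-\int_I|\phi|'(\psi_0-\tilde\psi)$, \eqref{p2} also gives $m|U|\le2\operatorname{osc}_I\psi_0\lessapprox N\ell_*^{1/2}$.

Test \eqref{feq} with $\varphi=\phi$ and with $\varphi=|\phi|$. This gives
\[
(\partial_t+U\partial_z)\!\int_I\varphi e^{2s}f-\partial_z\!\int_I(\tilde\psi+\psi-\psi_0)(\varphi f)_s+\partial_z\!\int_I\varphi\rho_+\delta_\zeta\psi_s=-\!\int_I\varphi'\big(f_s-\delta_\zeta(b\rho)\big).
\]
Replacing $f$ by $f_0$ changes $\int\varphi e^{2s}f$ by at most $mE$, and $\int\tilde\psi(\varphi f)_s$ by at most $2SE$. By \eqref{steady}, the integral containing $\psi-\psi_0$ is $\lessapprox\vartheta S(|f_0|+E)$. The right side, multiplied by $h/S$, is
\[
\lessapprox\frac\zeta{\eta\ell_*}E+\frac{\zeta N}{\eta\ell_*^{1/2}}\lessapprox\vartheta E+\eta .
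\]

Divide by $S$ and put $\mathcal T=\frac mS(\partial_t+U\partial_z)$. The two tests show that $\partial_zf_0$ and $\mathcal Tf_0-a_0\partial_zf_0$, and hence $\mathcal Tf_0$, each have the form
\begin{equation}\label{form}
\mathcal Te_1+\partial_ze_2+h^{-1}e_3\quad\text{on }3Q,\qquad|e_i|\le C_0(E+\theta|f_0|+\mathcal E).
\end{equation}
Let $\chi_Q$ be a smooth cutoff equal to $1$ on $2Q$ and supported in $3Q$. By \eqref{par},
\[
h|\mathcal T\chi_Q|+h|\partial_z\chi_Q|\lessapprox\frac{\zeta\ell_*}{\eta\tau}+\frac{\zeta N\ell_*^{1/2}}{\eta h_0}+\frac\zeta{h_0}\lessapprox\vartheta .
\]
So $\mathcal T(\chi_Qf_0)$ and $\partial_z(\chi_Qf_0)$ have the form \eqref{form} on $\RR^2$, with the $e_i$ supported in $3Q$. Since $h\le h_0/2$, Lemma \ref{ell2} gives \eqref{P}.

\emph{Step 7: summation.} Let $g_0=|f_0|^{q/2}$ and $\Gamma=|I|\,\|g_s\|_I$. Since $|f_s|=\frac2qg^{2/q-1}|g_s|$ and $g\le g_0+\Gamma$ on $I$,
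\[
E^q\le C_0(g_0+\Gamma)^{2-q}\Gamma^q\le\mu g_0^2+C_\mu\ell\int_Ig_s^2 .
\]
We may assume $\theta^q\le\mu\le1$. Insert \eqref{P} in \eqref{Xj}. There are three terms to estimate.

For the term $\ell\int_Ig_s^2$, use $B_Q^2\ell\le4c|B_Q|$ from \eqref{ell}. If $|s-s'|\le\ell\le\sigma(s)/4$, then $|s-s'|+\ell_*\le\sigma(s')$. For fixed $s'$, the integral of $|B_Q(s)|$ over all such $s$ is thus at most $c$, by \eqref{small}. By Fubini's theorem this term contributes at most $C_\mu c^2\mathcal H$.

The term $\mu g_0^2$ contributes at most $C_0\mu\int wB^2g^2+\err$, by \eqref{freeze}. From \eqref{small},
\[
|B|g\le P_{\ell_*}(|b|g)+\frac c{\ell_*}\int_{s-\ell_*}^{s+\ell_*}|g_s| ,
\]
so $\int wB^2g^2\le C_0(X+c^2\mathcal H)$.

Finally, \eqref{Bsup} gives $B_Q^2\lessapprox(N/\ell_*)^q$, and $|\delta_\zeta\psi_s|_q\le\zeta|b_s|_q\lessapprox\zeta N$. The contribution of $\mathcal E^q$ is therefore
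\[
\lessapprox\eta^q+\Big(\frac N{\ell_*}\Big)^q\Big(\frac{\ell_*\zeta N}\eta\Big)^q\le2\eta .
\]
This proves \eqref{step}, and with it the proposition.
\end{proof}

\subsection{Fractional derivative estimate in the vertical variable}
\begin{proposition}\label{frac}
We have $\sup_{t<T^*}\|\Omega(t)\|_{4/3}<\infty$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{two} with the present $K$ and $w$, and with $\beta=|f|^q$. Then $\beta''|\partial_rf|^2=|\partial_rg|^2$. Integrate the term $\Delta_hw$ by parts once, and use \eqref{w}, \eqref{fin} at $t=0$, and Young's inequality. Since $|f|\le C$, we obtain
\[
\int K\big(\tfrac12\mathcal D+a\mathcal Y\big)\le C+C_0\int K(X+\mathcal Y)+C\int_0^T\!\!\int K\big(e_\zeta^2+e_\zeta\|\nabla_h\rho\|_2\big)\dd\zeta\dd t,
\]
where $e_\zeta=\sup_{|y|\le|\zeta|}\|w^{1/2}\delta_yu^r\|_2$. To justify this, first use $K_n=(\zeta^2+n^{-2})^{-(1+\gamma)/2}$ and $\beta_n=(f^2+n^{-2})^{q/2}-n^{-q}$. They satisfy $|\zeta K_n'|\le2K_n$, $\beta_n\le|f|^q$ and $(\beta_n')^2\le C_0|f|^q\beta_n''$, and we pass to the limit by Fatou's lemma.

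By Lemma \ref{BS}(iii), $e_\zeta\le C\min(1,N|\zeta|^{1/2})$. As $\gamma<\frac12$, the last integral is at most $CN$. Use Proposition \ref{hardy} with $\varepsilon_0=1/(4C_0)$, and then choose $a=C_0(C_1+1)+1$. We get
\begin{equation}\label{reg}
\int K(\mathcal D+\mathcal Y)\dd\zeta\le CN .
\end{equation}

For $|\zeta|<r^2$ we have $r^{-2}\le r^{2\gamma}K(\zeta)$. Moreover $|r\partial_rf|^q\le C(g^2+r^2|\partial_rg|^2)$ and $2\gamma+2-2q=\frac1{30}$. Hence
\[
\|R_2\|_q^q\le C\int_{r<2}r^{-q-2}\int_{|\zeta|<r^2}|\partial_rf|^q\dd\zeta\dd x\le C\iint_{r<2}Kr^{\frac1{30}}\Big(|\partial_rg|^2+\frac{g^2}{r^2}\Big).
\]
Since the power of $r$ is positive, Hardy's inequality bounds this by $C\iint_{r<2}K(|\partial_rg|^2+g^2)$. Now \eqref{ext}, \eqref{Om} and \eqref{reg} give $N\le CN^{3/4}$.
\end{proof}

\subsection{Strong a priori estimate}
\begin{proposition}\label{strong}
We have $\sup_{t<T^*}\big(\|\omega\|_2+\|\omega\|_\infty+\|\nabla\rho\|_2+\|\nabla\rho\|_6\big)<\infty$.
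\end{proposition}
\begin{proof}
\emph{Step 1: a weighted $H^1$ inequality.} For a positive weight $w(t,r)$ put
\[
V=w^{1/2}|\nabla\rho|,\quad y=\|V\|_2^2,\quad d^2=\int w|\nabla_h\nabla\rho|^2+\frac{|\partial_rw|^2}w|\nabla\rho|^2,\quad\Xi=\|w^{1/4}r^{-1/2}\nabla u\|_2 .
\]
Every stretching term $\partial_iu^j\partial_j\rho\,\partial_i\rho$ contains $\nabla_h\rho$, except $\partial_zu^z(\partial_z\rho)^2$. In that term we use $\partial_zu^z=-\dive_hu^h$ and integrate by parts, as in \cite{DP}. For the others,
\begin{align*}
\int w|\nabla u||\nabla_h\rho||\nabla\rho|&\le\Xi\Big(\int\sup_r(rV^2)\dd z\Big)^{1/2}\Big(\sup_z\int w^{1/2}|\nabla_h\rho|^2\dd x_h\Big)^{1/2}\\
&\le C_0\,\Xi\,y^{1/4}\|\nabla_h\rho\|_2^{1/2}d .
\end{align*}
Therefore
\begin{equation}\label{H1}
y'+d^2\le\int\Big(\frac{\partial_tw}w+C_0\frac{|\partial_rw|^2}{w^2}+C_0|u^r|^2\Big)V^2+C_0\,\Xi^2\|\nabla_h\rho\|_2\,y^{1/2}.
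\end{equation}
By Lemma \ref{BS}(ii) and \eqref{poin}, $\|u^r/r\|_{H^1}\le C(1+\|\Omega\|_2)$, and the same bound follows for $\|r^{-3/2}u^r\|_2$. Thus $\Xi\le C(1+\|\Omega\|_2)$ if $w\le C\jp r^{-2}$, and $\Xi\le C(1+\|\Omega\|_2+\|\omega\|_2)$ if $w=1$.

\emph{Step 2: $\Omega$ is bounded in $L^2$.} Take the weight in \eqref{w}. By Proposition \ref{frac} and Lemma \ref{BS}(iii),
\[
\int|u^r|^2V^2\le C\int\sup_r(r^{3/2}V^2)\dd z\le C\|r^{1/2}V\|_2\,d,
\]
with $C$ independent of $a$. For a new, large $a$, the integral in \eqref{H1} is thus at most $d^2/2$.

Since $|1-\widehat\Phi(r^2\xi)|^2\le Cr^2|\xi|$, we have $\|R_2\|_2^2\le C\|\nabla_h\rho\|_2\,d$. Put $n(t)=1+\int_0^t(\|\nabla_h\rho\|_2\,d)^{1/2}$. Then $\|\Omega\|_2\le Cn$ by \eqref{Om}, and $(n^4)'\le d^2/2+C\|\nabla_h\rho\|_2^{2/3}n^4$. Adding \eqref{H1},
\[
(y+n^4)'\le C(1+\|\nabla_h\rho\|_2)(y+n^4).
\]
So $\|\Omega\|_2\le C$. It follows that $\sup_z\int|u^r|^2\dd r\le C\|u^r\|_2\|\partial_z(u^r/r)\|_2\le C$. Hence, for any weight,
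\begin{equation}\label{fb}
\int|u^r|^2V^2\le Cy^{1/2}d .
\end{equation}

\emph{Step 3: $u^r/r$ is bounded.} Take $w=\jp r^{-2}$. By \eqref{H1} and \eqref{fb}, $\jp r^{-1}\nabla_h\rho\in L^2(0,T^*;H^1)$. Let $p=\frac{13}4$. The last term of \eqref{Om} is then bounded.

For dyadic $\epsilon\le2$, let $\varrho$ be $\partial_r\rho$ cut off smoothly to $r\simeq\epsilon$. For the measure $\dd r\dd z$ we have $\|\nabla\varrho\|_{L^2}\le C\epsilon^{-1/2}d$. The Gagliardo--Nirenberg inequality gives $\|\delta_\zeta\varrho\|_{L^p}\le C|\zeta|^{2/p}\|\nabla\varrho\|_{L^2}$. Hence
\[
\|R_2\|_{L^p(r\simeq\epsilon)}\le C\epsilon^{\frac5p-\frac32}d,
\]
which is summable because $p<\frac{10}3$. By \eqref{Om}, $\|\Omega\|_p\le C$. As $p>3$, Lemma \ref{BS}(ii) and Morrey's inequality give $\|u^r/r\|_\infty\le C$.

\emph{Step 4: conclusion.} Now \eqref{vort} bounds $\|\omega\|_2$. Taking $w=1$ in \eqref{H1} bounds $\|\nabla\rho\|_2$ and gives $\nabla_h\rho\in L^2(0,T^*;H^1)$. Then \eqref{vort} bounds $\|\omega\|_6$, and so $\|\nabla u\|_6+\|u\|_\infty\le C$. The $L^6$ estimate for $\nabla\rho$, with $\partial_zu^z$ treated as in Step 1, reads
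\begin{equation}\label{L6}
\frac{\rm d}{{\rm d}t}\|\nabla\rho\|_6\le C\|\nabla\rho\|_6+C\|\nabla_h\rho\|_\infty .
\end{equation}

Let $\Delta^h_j$, $j\ge-1$, be the horizontal Littlewood--Paley blocks. Duhamel's formula for $\partial_t-\Delta_h$, with source $-u\cdot\nabla\rho$, gives
\[
\int_0^t\|\Delta_j^h\nabla_h\rho\|_6\le C2^{-j}\Big(1+\int_0^t\|\nabla\rho\|_6\Big).
\]
Bernstein's inequality, and the inequality $\|v\|_{L^\infty}^4\le4\|v\|_{L^6}^3\|v'\|_{L^2}$ in $z$, give
\[
\|\Delta_j^h\nabla_h\rho\|_\infty\le C2^{j/2}\|\Delta_j^h\nabla_h\rho\|_6^{3/4}\|\partial_z\nabla_h\rho\|_2^{1/4}.
\]
Summing over $j$, we find $\int_0^t\|\nabla_h\rho\|_\infty\le C(1+\int_0^t\|\nabla\rho\|_6)$. Together with \eqref{L6}, this bounds $\|\nabla\rho\|_6$ and $\int_0^{T^*}\|\nabla_h\rho\|_\infty$. Finally, \eqref{vort} bounds $\|\omega\|_\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $\mathsf E=\|u\|_2^2+\|\omega\|_{H^{k-1}}^2+\|\rho\|_{H^{k-1}}^2$. The source in the vorticity equation is $(\partial_2\rho,-\partial_1\rho,0)$, which the horizontal diffusion controls in $H^{k-1}$. For $|\alpha|\le k-1$, the classical commutator estimate gives
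\[
\|[\partial^\alpha,u\cdot\nabla]\rho\|_2\le C\|\nabla u\|_\infty\|\rho\|_{H^{k-1}}+C\|\nabla u\|_{W^{k-2,6}}\|\nabla\rho\|_3 .
\]
Hence
\begin{equation}\label{Hk}
\mathsf E'+\|\nabla_h\rho\|_{H^{k-1}}^2\le C\big(1+\|\nabla u\|_\infty+\|\nabla\rho\|_3\big)\mathsf E .
\end{equation}
The bracket is at most $C(1+\mathsf E^{1/2})$. The Friedrichs method therefore gives a local solution, on a time interval depending only on $\mathsf E(0)$. Its continuity in time follows from the linear theory of transport and transport-diffusion equations; see \cite[Chapter 3]{BCD} and the appendix of \cite{MZ1}.

For uniqueness, let $(v,\varrho)$ be the difference of two solutions $(u_i,\rho_i)$, and estimate $v$, $\curl v$ and $\varrho$ in $L^2$. The source $\nabla_h\varrho$ is absorbed by the diffusion, and
\[
\|v\cdot\nabla\omega_1\|_2+\|v\cdot\nabla\rho_1\|_2\le C\|v\|_{H^1}\big(\|\nabla\omega_1\|_3+\|\nabla\rho_1\|_3\big).
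\]
The other terms are controlled by $\|\nabla u_i\|_\infty$, so Gronwall's lemma gives $(v,\varrho)=0$. By uniqueness, the solution is invariant under rotations about the axis and under reflections in planes containing it. It thus remains axisymmetric without swirl.

Suppose that the maximal time $T^*$ is finite. By Proposition \ref{strong}, $\|\nabla\rho\|_3\le C$. By the same proposition and the inequality of Beale, Kato and Majda \cite{BKM},
\[
\|\nabla u\|_\infty\le C\big(1+\|\omega\|_2+\|\omega\|_\infty\log(e+\|u\|_{H^3})\big)\le C\log(e+\mathsf E).
\]
Then \eqref{Hk} shows that $\mathsf E$ is bounded on $[0,T^*)$, so the solution extends beyond $T^*$. This contradiction proves the theorem. \qed

\appendix
\section{Appendix}
\begin{lemma}\label{high}
Let $K=|\zeta|^{-1-\gamma}$. There is an absolute constant $\lambda\ge1$ such that, at every point where the left side is finite,
\[
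\int K|\delta_\zeta\rho|^q\dd\zeta\le C_0\int K\big|\delta_\zeta\rho-\Phi_{\lambda|\zeta|}*\delta_\zeta\rho\big|^q\dd\zeta .
\]
\end{lemma}
\begin{proof}
With $h=\lambda|\zeta|$ we have $\Phi_h*\delta_\zeta\rho=\int(\Phi_h(y-\zeta)-\Phi_h(y))\,\delta_y\rho\dd y$. Thus
\[
|\Phi_h*\delta_\zeta\rho|^q\le C_0\lambda^{-q}h^{-1}\int_{|y|\le2h}|\delta_y\rho|^q\dd y .
\]
Integrating against $K$ gives at most $C_0\lambda^{\gamma-q}\int K(y)|\delta_y\rho|^q\dd y$. For large $\lambda$ this is absorbed by the left side.
\end{proof}

\begin{lemma}\label{ell2}
Let $\kappa,h>0$, $U\in\RR$ and $\mathcal T=\kappa(\partial_t+U\partial_z)$. If $v,e_1,\dots,e_6\in L^q(\RR^2)$ satisfy
\[
\mathcal Tv=\mathcal Te_1+\partial_ze_2+h^{-1}e_3,\qquad\partial_zv=\mathcal Te_4+\partial_ze_5+h^{-1}e_6,
\]
then $\|v-\Phi_h*v\|_{L^q}\le C_0\sum_i\|e_i\|_{L^q}$.
\end{lemma}
\begin{proof}
The change of variables $(t,z)\mapsto(t/\kappa,z-Ut)$ reduces us to $\mathcal T=\partial_t$. Let $\Delta=\partial_t^2+\partial_z^2$, and insert the hypotheses in $\partial_zv=\partial_z\Delta^{-1}(\partial_t\partial_tv+\partial_z\partial_zv)$. This gives $\partial_zv=\partial_zv_1+h^{-1}v_2$, where $v_1,v_2$ are sums of double Riesz transforms of the $e_i$.

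Let $\Psi\in L^1$ be the compactly supported primitive of the Dirac mass minus $\Phi$, and $\Psi_h=h^{-1}\Psi(\cdot/h)$. Then
\[
v-\Phi_h*v=h\Psi_h*\partial_zv=v_1-\Phi_h*v_1+\Psi_h*v_2 .
\]
The Calder\'on--Zygmund theorem completes the proof.
\end{proof}

\end{document}
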